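\documentclass[12pt,a4paper,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Ra}{Re}
\DeclareMathOperator{\Ia}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A converse to Kazhdan's theorem for Lie groups]{A converse to Kazhdan's stability theorem for Lie groups and $p$-adic groups}
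\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a Lie group is amenable if and only if its continuous unitary $\eps$-representations on Hilbert spaces are uniformly close to representations. The same holds for almost connected locally compact groups and for connected linear algebraic groups over $p$-adic fields. In rank one the obstruction to stability comes from Hilbert's inequality, and in higher rank it is a Fredholm index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stability theorems}
Ulam asked when a map that is almost a homomorphism has to be close to a homomorphism. We study this question for unitary groups with the operator norm. For maps $\ph,\psi$ from a group $G$ to the operators on a Hilbert space, put $\dist(\ph,\psi)=\sup_{g\in G}\|\ph(g)-\psi(g)\|$.

\begin{defi}
Let $G$ be a locally compact group. An \emph{$\eps$-representation} of $G$ is a strongly continuous map $\ph\colon G\to\mathcal U(\HH)$ with $\ph(1)=1$ and
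\[\|\ph(gh)-\ph(g)\ph(h)\|\le\eps,\qquad g,h\in G.\]
The group $G$ is \emph{strongly Ulam stable} if for every $\delta>0$ there is $\eps>0$ such that every $\eps$-representation, on any Hilbert space, is at distance less than $\delta$ from a continuous unitary representation on the same space.
\end{defi}

\begin{theorem}[Kazhdan, \cite{kaz}; see also \cite{joh,sht}]\label{kazh}
Amenable locally compact groups are strongly Ulam stable.
\end{theorem}

For discrete groups, De Chiffre, Ozawa and Thom \cite{dot} extended this theorem, together with the inverse theorem of Gowers and Hatami \cite{gh}, to unitarily invariant norms on von Neumann algebras. They also recorded the question, raised in \cite{bot}, whether any non-amenable group is strongly Ulam stable. Burger, Ozawa and Thom \cite{bot} had excluded discrete groups with a non-abelian free subgroup, using a construction of Rolli \cite{rolli}. The discrete case has now been settled.

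\begin{theorem}[OpenAI, \cite{oai}]\label{discrete}
A strongly Ulam stable countable discrete group is amenable.
\end{theorem}

Kazhdan worked with topological groups, so the following question remains.

\begin{question}\label{q}
Is every strongly Ulam stable locally compact group amenable?
\end{question}

Theorem \ref{discrete} does not answer it for $\mathrm{SL}_3(\RR)$ or $\mathrm{SL}_3(\mathbb Q_p)$. These groups contain discrete free groups, but the argument of \cite{bot} for passing from a subgroup to the whole group relies on discreteness. The construction in \cite{oai} labels the edges of Cayley graphs equivariantly, which cannot be done when compact stabilizers permute the edges. Nor is higher rank an obvious place to look for instability, since many higher rank lattices are stable in finite dimensions \cite{glmr}.

\subsection{Instability theorems}
Our main result answers Question \ref{q} for all Lie groups. We write $G^\circ$ for the identity component of $G$.

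\begin{theorem}\label{main}
Let $G$ be a locally compact group.
\begin{enumerate}
\item If $G$ is strongly Ulam stable, then $G^\circ$ is amenable.
\item Suppose that $G$ is a Lie group with countably many components, or that $G/G^\circ$ is compact. Then $G$ is strongly Ulam stable if and only if it is amenable.
\end{enumerate}
\end{theorem}

Theorem \ref{discrete} is used only to deal with the group of components of a Lie group. We also treat two classes that include many non-discrete totally disconnected groups.

\begin{theorem}\label{padic}
Let $\mathbf G$ be a connected linear algebraic group over a finite extension $k$ of $\mathbb Q_p$. Then $\mathbf G(k)$ is strongly Ulam stable if and only if it is amenable.
\end{theorem}

\begin{theorem}\label{cat}
Let $X$ be a simplicial tree, not necessarily locally finite, or a proper $\mathrm{CAT}(-1)$ space with cocompact isometry group. Suppose that a locally compact group $G$ acts continuously by isometries on $X$ and contains two hyperbolic elements with no common fixed point at infinity. Then $G$ is not strongly Ulam stable.
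\end{theorem}

The totally disconnected case of Question \ref{q} is not settled in general here.

Let us outline the proofs. For Theorem \ref{cat} we attach to each geodesic segment an operator that convolves along the segment with a truncation of $\eps/(1+|t|)$. Hilbert's inequality makes these operators almost additive around triangles. On the other hand $1/t$ is not integrable, so they move long waves by a definite amount. A random walk estimate shows that a genuine representation cannot behave in this way. The use of thin triangles goes back to the quasimorphisms of Barge and Ghys \cite{bg}.

In higher rank we realize a disc of spherical principal series representations on a single Hilbert space, so that they are Lipschitz in the parameter \emph{uniformly over the group}. Toeplitz quantization of this disc yields $\eps$-representations in which a Hecke operator has index $-1$. In a genuine representation that operator is normal, so we meet the obstruction of Brown, Douglas and Fillmore \cite{bdf}.

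Normalizations of the principal series of this kind were found by Kunze and Stein for $\mathrm{SL}_2(\RR)$ and $\mathrm{SL}_n(\CC)$ \cite{ks1,ks2}. For real rank one see \cite{wil,cow,acd}, and for trees see \cite{mz}. We use the real rank one result. To combine two simple roots we prove a commutator estimate, using the almost orthogonality method of Christ \cite{christ} and Ricci and Stein \cite{rs}.

\section{Preliminaries}

Hilbert spaces are complex and inner products are linear in the first variable. Representations are unitary and strongly continuous unless we say otherwise. For a finite measure $\mu$ on $G$ we write $\pi(\mu)=\int\pi(g)\,d\mu(g)$. The letters $C$ and $\kappa$ denote positive constants which may change from line to line.

\begin{lemma}\label{quot}
Strong Ulam stability passes to quotients by closed normal subgroups.
\end{lemma}
\begin{proof}
Pull an $\eps$-representation of $G/N$ back to $G$, and let $\rho$ be a representation at distance less than $1$ from it. For $n\in N$, all powers of $\rho(n)$ lie within distance $1$ of the identity. The spectrum of $\rho(n)$ is therefore $\{1\}$, and $\rho$ factors through $G/N$.
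\end{proof}

We now isolate the two obstructions on which the paper rests. The first one says that if two representations with spectral gap nearly agree on a vector, then they nearly agree on long random sums of its translates.

\begin{lemma}\label{wave}
Let $\lambda,\rho\colon G\to\mathcal U(\HH)$ be homomorphisms and put $c(g)=\rho(g)\lambda(g)^{-1}$. Let $\mu$ be a finitely supported probability measure with $\|\lambda(\mu)\|,\|\rho(\mu)\|\le r<1$. Let $\xi$ be a unit vector with $\|c(g)\xi-\xi\|\le\eta$ for all $g\in G$. Take independent elements $s_1,\dots,s_N$ with law $\mu$, and put $g_j=s_1\cdots s_j$ and $w=\sum_{j=1}^N\lambda(g_j)\xi$. Then
\[\EE\|w\|^2\le\frac{2N}{1-r},\qquad \EE\|c(g_N)w-w\|^2\le 4N\sum_{n\in\ZZ}\min\{\eta^2,4r^{|n|}\}.\]
\end{lemma}
\begin{proof}
Put $u_j=\lambda(g_j)\xi$, $v_j=\rho(g_j)\xi$ and $y_j=c(g_N)u_j=\rho(g_j)c(g_j^{-1}g_N)\xi$. Then $\|y_j-v_j\|\le\eta$ and $\|u_j-v_j\|=\|c(g_j^{-1})\xi-\xi\|\le\eta$.

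Fix $i<j$ and write $h=g_i^{-1}g_j$ and $k=g_j^{-1}g_N$. We have
\begin{align*}
\langle u_j,u_i\rangle=\langle y_j,y_i\rangle&=\langle\lambda(h)\xi,\xi\rangle,&
\langle v_j,v_i\rangle&=\langle\rho(h)\xi,\xi\rangle,\\
\langle u_j,v_i\rangle&=\langle\lambda(h)\xi,\lambda(g_i)^{-1}v_i\rangle,&
\langle v_j,u_i\rangle&=\langle\rho(h)\xi,\rho(g_i)^{-1}u_i\rangle,\\
\langle y_j,v_i\rangle&=\langle\rho(h)c(k)\xi,\xi\rangle,&
\langle v_j,y_i\rangle&=\langle\lambda(h)c(k)^{-1}\xi,\xi\rangle.
\end{align*}
The element $h$ has law $\mu^{*(j-i)}$ and is independent of $(g_i,k)$. So the expectation of each of these numbers has modulus at most $r^{j-i}$. This gives the first inequality. It also shows that
\[|\EE\langle y_j-v_j,y_i-v_i\rangle|,\ |\EE\langle u_j-v_j,u_i-v_i\rangle|\le\min\{\eta^2,4r^{|j-i|}\}\]
for all $i,j$. Since $c(g_N)w-w=\sum_j(y_j-v_j)-\sum_j(u_j-v_j)$, the second inequality follows.
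\end{proof}

For the second obstruction, recall that $G$ and a compact subgroup $K$ form a \emph{Gelfand pair} if the convolution algebra $C_c(K\backslash G/K)$ is commutative. If a representation has a one-dimensional space of $K$-fixed vectors, its \emph{spherical function} is the matrix coefficient of a unit vector in that space. Let $\DD\subseteq\CC$ be the closed unit disc.

\begin{prop}\label{index}
Let $(G,K)$ be a Gelfand pair, and let $(\Pi_z)_{z\in\DD}$ be representations of $G$ on a Hilbert space $\HH$ such that $z\mapsto\Pi_z$ is continuous for $\dist$. Suppose that each $\Pi_z$ has a one-dimensional space of $K$-fixed vectors, and that the spherical functions are pairwise distinct. Then $G$ is not strongly Ulam stable.
\end{prop}
\begin{proof}
Let $m_K$ be the Haar probability measure of $K$. The rank one projections $\Pi_z(m_K)$ are norm continuous in $z$. As $\DD$ is contractible, we may conjugate by a norm continuous family of unitaries and assume that they all equal one projection $e$.

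For $h\in C_c(K\backslash G/K)$ write $\Pi_z(h)=\hat h(z)e$. The functions $\hat h$ form a self-adjoint subalgebra of $C(\DD)$ which separates points and has no common zero. By the Stone--Weierstrass theorem we can fix $h$ with $|\hat h(z)-z|\le\frac14$ on $\DD$.

For $n\ge1$ let $\nu_n=(1-|z|^2)^{n-1}\,dx\,dy$, and let $P_n$ be the projection of $L^2(\DD,\nu_n)$ onto the holomorphic functions. The compression $T_n$ of multiplication by $z$ is the unilateral weighted shift with weights $\big((j+1)/(j+n+1)\big)^{1/2}$, $j\ge0$. So $T_n$ is a compact perturbation of the unilateral shift, and
\[\|[P_n,z]\|^2=\|T_n^*T_n-T_nT_n^*\|=\sup_{j\ge0}\frac{n}{(j+n)(j+n+1)}=\frac1{n+1}.\]
It follows that $\|[P_n,\chi]\|\to0$ for every $\chi\in C(\DD)$.

Let $\Pi$ be the direct integral of the $\Pi_z$ on $L^2(\DD,\nu_n)\otimes\HH$. The functions $z\mapsto\Pi_z(g)$ are equicontinuous. Hence, for any $\eta>0$, there are a finite partition of unity $(\chi_i)$ and points $z_i$ such that $\|\Pi_z(g)-\sum_i\chi_i(z)\Pi_{z_i}(g)\|\le\eta$ for all $z$ and $g$. Therefore
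\[\eps_n:=\sup_{g\in G}\|[P_n\otimes1,\Pi(g)]\|\longrightarrow0.\]
Let $\psi_n$ be the compression of $\Pi$ to the range of $P_n\otimes1$. Then $\psi_n(g^{-1})=\psi_n(g)^*$ and $\|\psi_n(gg')-\psi_n(g)\psi_n(g')\|\le\eps_n^2$. For large $n$, the map $\ph_n=\psi_n(\psi_n^*\psi_n)^{-1/2}$ is thus a $4\eps_n^2$-representation with $\dist(\ph_n,\psi_n)\le\eps_n^2$.

Let $\rho$ be a representation with $\dist(\rho,\psi_n)\le\delta$. Since $(G,K)$ is a Gelfand pair, the operator $Y=\rho(h)+1-\rho(m_K)$ is normal. Moreover,
\[\|Y-(T_n\otimes e+1\otimes(1-e))\|\le\tfrac14+\delta(\|h\|_1+1).\]
The operator $T_n\otimes e+1\otimes(1-e)$ is a compact perturbation of an isometry of index $-1$. If the right-hand side were less than $1$, then $Y$ would be Fredholm of index $-1$, which is impossible for a normal operator. Hence $\delta\ge\frac34(\|h\|_1+1)^{-1}$, and this bound does not depend on $n$.
\end{proof}

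\section{Groups acting in negative curvature}

In this section we prove Theorem \ref{cat}. We first choose Hilbert space vectors that represent the points of $X$.

There is a space $\Omega$ with a $G$-invariant measure and an equivariant map $q\colon\Omega\to X$. For a tree we take the set of vertices. In the proper case we take the isometry group of $X$, with a left Haar measure and an orbit map. For a sufficiently large constant $R$, and for $p\in X$, let $f_p\in L^2(\Omega)$ be the function $\max\{R/2-d(p,q(\cdot)),0\}$ divided by its norm. For a tree with edges of length one we take $R=2$.

The map $p\mapsto f_p$ is equivariant and Lipschitz, all inner products $\langle f_p,f_{p'}\rangle$ are non-negative, and $\langle f_p,f_{p'}\rangle=0$ when $d(p,p')\ge R$. Let $\lambda$ be the representation of $G$ on $\HH=L^2(\Omega)\otimes L^2(\Omega)$, and let $\Sigma$ be the flip of the two factors. No constant in this section depends on $\eps$, and $O(\eps)$ stands for an operator of norm at most $C\eps$.

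\subsection{The $\eps$-representations}
For $0<\eps<\frac14$ define
\[k(t)=\frac{\eps}{1+|t|}\,1_{[-t_0,t_0]}(t),\qquad\text{where } 2\eps\log(1+t_0)=1.\]
Then $\int k=1$ and $\|k\|_2\le\sqrt2\,\eps$. Let $K$ be convolution by $k$ on $L^2(\RR)$. It is a self-adjoint contraction, and
\begin{gather}
\|1_{(-\infty,t]}K1_{[t,\infty)}\|\le\pi\eps,\qquad t\in\RR,\label{hilb}\\
\|Ku\|_\infty\le\sqrt2\,\eps\|u\|_2,\qquad u\in L^2(\RR).\label{sup}
\end{gather}
The first estimate is Hilbert's inequality for the kernel $1/(s+t)$, and the second is the Cauchy--Schwarz inequality.

Let $\gamma_{xy}$ be the unit speed geodesic from $x$ to $y$. Put
\[F_{xy}(t)=f_{\gamma_{xy}(t)}\otimes f_{\gamma_{xy}(t+R)},\qquad 0\le t\le d(x,y)-R,\]
and $F_{xy}(t)=0$ for all other $t$. Define $T_{xy}\colon L^2(\RR)\to\HH$ by $T_{xy}u=\int u(t)F_{xy}(t)\,dt$. The Schur test gives $\|T_{xy}\|^2\le2R$. Finally, set
\[B(x,y)=\frac1{2R}T_{xy}KT_{xy}^*,\qquad b(x,y)=B(x,y)-B(y,x).\]

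Reversing the geodesic gives $F_{yx}(t)=\Sigma F_{xy}(d(x,y)-R-t)$, so $B(y,x)=\Sigma B(x,y)\Sigma$. Moreover, $F_{xy}(s)\perp\Sigma F_{xy}(t)$ for all $s,t$, because $|s-t-R|$ and $|s-t+R|$ cannot both be less than $R$. Thus $B(x,y)$ and $B(y,x)$ have orthogonal ranges, and $b(x,y)$ is a self-adjoint contraction. It is equivariant and norm continuous in $(x,y)$.

We record two estimates, valid for all $x,y,p,p'\in X$:
\begin{equation}\label{small}
\|b(x,y)\|\le\eps\,d(x,y),\qquad\|b(x,y)(f_p\otimes f_{p'})\|\le C\eps.
\end{equation}
The first holds since $k\le\eps$. For the second, $T_{xy}^*(f_p\otimes f_{p'})$ is bounded by $1$ and supported in an interval of length $2R$. Its image under $K$ therefore has norm at most $2R\|k\|_2$.

\begin{prop}\label{almost}
Fix $o\in X$. Then $\ph_\eps(g)=e^{ib(o,go)}\lambda(g)$ is a $C\eps$-representation of $G$.
\end{prop}
\begin{proof}
Let $x,y,z\in X$, and define $\ell_x,\ell_y,\ell_z\ge0$ by $d(x,y)=\ell_x+\ell_y$ and its cyclic permutations. Comparison with the hyperbolic plane gives
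\begin{equation}\label{thin}
d(\gamma_{xy}(t),\gamma_{xz}(t))\le Ce^{t-\ell_x},\qquad0\le t\le\ell_x.
\end{equation}
Let $I_x=[0,\ell_x-2R]$, which may be empty, and put
\[B_x^y=\frac1{2R}T_{xy}1_{I_x}K1_{I_x}T_{xy}^*,\qquad b_x^y=B_x^y-\Sigma B_x^y\Sigma.\]
We use the same notation for the other ordered pairs of vertices.

The interval $[0,d(x,y)-R]$ consists of $I_x$, the mirror image of $I_y$, and an interval of length at most $3R$ between them. By \eqref{sup}, the terms of $K$ that involve the middle interval are $O(\eps)$. By \eqref{hilb}, so are the two cross terms between the outer intervals. Thus $B(x,y)=B_x^y+\Sigma B_y^x\Sigma+O(\eps)$, and
\[b(x,y)=b_x^y-b_y^x+O(\eps).\]
Next, \eqref{sup} and \eqref{thin} give
\[\|(T_{xy}-T_{xz})1_{I_x}K\|\le\sqrt2\,\eps\int_{I_x}\|F_{xy}(t)-F_{xz}(t)\|\,dt\le C\eps,\]
so that $b_x^y=b_x^z+O(\eps)$. Writing $b_x=b_x^y$, $b_y=b_y^z$ and $b_z=b_z^x$, we obtain
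\begin{gather*}
b(x,y)=b_x-b_y+O(\eps),\qquad b(y,z)=b_y-b_z+O(\eps),\\
b(x,z)=b_x-b_z+O(\eps).
\end{gather*}

The operator $b_x$ is built from vectors $f_p$ with $d(p,x)\le\ell_x-R$, and similarly for $y$ and $z$. These three balls are at distance at least $2R$ from one another. So $b_x,b_y,b_z$ have orthogonal ranges, and in particular they commute. Since $\|e^{ia}-e^{ia'}\|\le\|a-a'\|$ for self-adjoint $a,a'$, we conclude that
\[e^{ib(x,y)}e^{ib(y,z)}=e^{ib(x,z)}+O(\eps).\]
Now take $(x,y,z)=(o,go,gg'o)$ and use equivariance.
\end{proof}

\subsection{The distance to representations}
We need a random walk that has a spectral gap and follows geodesics closely. Let $h,h'\in G$ be the hyperbolic elements in the hypothesis, and let $h^\pm$ be the attracting and repelling points of $h$. Parametrize the axis of $h$ by $\alpha\colon\RR\to X$, directed towards $h^+$, and put
\[o=\alpha(0),\qquad\xi=f_{\alpha(0)}\otimes f_{\alpha(R)}.\]

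\begin{lemma}\label{walk}
There are $0<\tau\le\frac14$, $L>0$ and a finitely supported probability measure $\mu$ on $G$ with $\|\lambda(\mu)\|<1$ and the following property. Let $s_1,\dots,s_N$ lie in the support of $\mu$, and put $g_j=s_1\cdots s_j$. Then there are $t_1,\dots,t_{N-1}\in\RR$ such that $|t_i-t_j|\le L|i-j|+2\tau$ and
\[\langle\lambda(g_j)\xi,F_{o,g_No}(t)\rangle\ge\tfrac12\qquad\text{whenever }|t-t_j|\le\tau.\]
\end{lemma}
\begin{proof}
There is no $G$-invariant mean on the Borel sets of $X$. Indeed, the complement of any neighbourhood of $\{h^+,h^-\}$ has infinitely many disjoint translates, so it would be null. The same holds for $h'$, and the two neighbourhoods can be taken disjoint.

A net of almost invariant vectors for $\lambda$, with $G$ regarded as discrete, would produce such a mean. Hence there is a finite set $E\subseteq G$ with $\||E|^{-1}\sum_{a\in E}\lambda(a)\|<1$. The orbit of $h^-$ under $h'$ is infinite. After multiplying $E$ on the left by a power of $h'$, we may therefore assume that $ah^+\ne h^-$ for all $a\in E$.

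Choose $\tau$ so that $\langle f_p,f_{p'}\rangle\ge2^{-1/2}$ when $d(p,p')\le2\tau$. By \eqref{thin} there are small neighbourhoods $U^\pm$ of $h^\pm$ in $X\cup\partial X$ with the following property. Every geodesic from $U^-$ to $U^+$, suitably parametrized, is defined on $[-1,R+1]$ and stays within $\tau$ of $\alpha$ there.

For $M$ large, north--south dynamics shows that every element $s=h^Mah^M$ with $a\in E$ satisfies
\[s(U^+\cup\{o\})\subseteq U^+,\qquad s^{-1}(U^-\cup\{o\})\subseteq U^-.\]
Let $\mu$ be the uniform measure on these elements, and let $L=\max_s d(o,so)$. Then $\|\lambda(\mu)\|<1$. For $0<j<N$ we have $g_j^{-1}o\in U^-$ and $g_j^{-1}g_No\in U^+$. So there is $t_j$ with
\[d(\gamma_{o,g_No}(t_j+t),g_j\alpha(t))\le\tau,\qquad-1\le t\le R+1.\]
Both assertions follow from this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cat}]
Fix $\mu$ as in Lemma \ref{walk} and fix $r$ with $\|\lambda(\mu)\|<r<1$. Let $\rho$ be a representation with $\dist(\rho,\ph_\eps)\le\delta$. We show that $\eps$ and $\delta$ cannot both be small.

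Put $c(g)=\rho(g)\lambda(g)^{-1}$, so that $\|c(g)-e^{ib(o,go)}\|\le\delta$. By \eqref{small}, we have $\|\rho(\mu)\|\le r$ once $\delta+L\eps$ is small, and $\|c(g)\xi-\xi\|\le\eta:=\delta+C\eps$ for every $g$. Let $w$ be the random vector of Lemma \ref{wave}, and write $b=b(o,g_No)$. Since $|t|\le2|e^{it}-1|$ on $[-1,1]$,
\[\|bw\|\le2\|e^{ib}w-w\|\le2\|c(g_N)w-w\|+2\delta\|w\|.\]
Lemma \ref{wave} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{upper}
\EE\big(\|bw\|\|w\|\big)\le CN\Big(\delta+\Big(\sum_{n\in\ZZ}\min\{\eta^2,4r^{|n|}\}\Big)^{1/2}\Big).
\end{equation}
The expression in the large brackets tends to $0$ as $\eps,\delta\to0$.

For a lower bound, let $u=T_{o,g_No}^*w$. All inner products that occur in $u$ are non-negative, so Lemma \ref{walk} gives $u\ge\frac12\sum_{j=1}^{N-1}1_{[t_j-\tau,t_j+\tau]}$. The function $k$ has compact support and decreases in $|t|$. Hence, for $N$ large,
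\[\langle Ku,u\rangle\ge\tau^2\sum_{i,j=1}^{N-1}k(L|i-j|+1)\ge\frac{\tau^2N}{2L}\int_1^\infty k\ge\frac{\tau^2N}{8L}.\]
The two terms of $b$ have orthogonal ranges, and therefore
\[\|bw\|\|w\|\ge\langle B(o,g_No)w,w\rangle\ge\frac{\tau^2N}{16RL}\]
for every path of the walk. This contradicts \eqref{upper} when $\eps$ and $\delta$ are below a constant that depends only on the action. Proposition \ref{almost} completes the proof.
\end{proof}

\section{The principal series in higher rank}

Let $G$ be either a connected semisimple real Lie group with trivial centre, or the group of rational points of a connected reductive group over a $p$-adic field. In this section we give the common part of the argument and the two estimates needed in the real case. Their $p$-adic versions are proved in Section \ref{sec:padic}.

Let $A$ be a maximal split torus, $Z$ its centralizer, $P=ZN$ a minimal parabolic subgroup and $V$ the unipotent subgroup opposite to $N$. Let $H\colon Z\to\fa$ be the usual logarithm, normalized by $|\alpha(a)|=e^{\alpha(H(a))}$ for roots $\alpha$ and $a\in A$. For $g=vzn\in VZN$ write $v(g)=v$ and $H(g)=H(z)$. The spherical principal series acts on $L^2(V)$ by
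\[(\pi_\lambda(g)f)(x)=e^{-(i\lambda+\varrho)(H(g^{-1}x))}f(v(g^{-1}x)),\qquad\lambda\in\fa^*,\]
where $\varrho$ is the half sum of the positive roots, counted with multiplicity.

Let $K$ be a maximal compact subgroup with $G=KP$, special in the $p$-adic case. Then $(G,K)$ is a Gelfand pair and $\pi_\lambda$ has a one-dimensional space of $K$-fixed vectors. Its spherical function $\omega_\lambda$ determines $\lambda$ up to the Weyl group and, in the $p$-adic case, up to a lattice; see \cite{hel,car}.

\begin{theorem}\label{family}
Let $\alpha_1,\alpha_2$ be distinct simple roots and let $\lambda_0\in\fa^*$. There are representations $\Pi_{s,t}$ on $L^2(V)$, for $s,t\in[-1,1]$, such that $\Pi_{s,t}$ is unitarily equivalent to $\pi_{\lambda_0+s\alpha_1+t\alpha_2}$ and
\[\dist(\Pi_{s,t},\Pi_{s',t'})\le C(|s-s'|+|t-t'|).\]
\end{theorem}

For a simple root $\alpha$, let $V_\alpha\subseteq V$ be the subgroup with Lie algebra $\mathfrak g_{-\alpha}\oplus\mathfrak g_{-2\alpha}$. We shall use a self-adjoint operator $L_\alpha$ which is built from right translations by $V_\alpha$, and so acts on both $L^2(V_\alpha)$ and $L^2(V)$.

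In the real case, take an orthonormal basis $(X_j)$ of $\mathfrak g_{-\alpha}$, regarded as left-invariant vector fields, and put
\[\Delta_\alpha=-\sum_jX_j^2,\qquad L_\alpha=\tfrac12\log\Delta_\alpha.\]
The sub-Laplacian $\Delta_\alpha$ has no kernel, so $L_\alpha$ is well defined. It commutes with left translations. The basis $(X_j)$ is permuted orthogonally by the compact part of $Z$ and rescaled by $A$, which gives
\begin{equation}\label{cov}
L_\alpha\pi_\lambda(z)=\pi_\lambda(z)\big(L_\alpha+\alpha(H(z))\big),\qquad z\in Z.
\end{equation}
The $p$-adic operator will have the same two properties.

\begin{prop}\label{one}
For $\lambda$ in a compact set and $|t|\le2$,
\[\dist(e^{itL_\alpha}\pi_\lambda e^{-itL_\alpha},\pi_{\lambda+t\alpha})\le C|t|.\]
\end{prop}

\begin{prop}\label{two}
For distinct simple roots $\alpha_1,\alpha_2$ and $|s|,|t|\le2$,
\[\|[e^{isL_{\alpha_1}},e^{itL_{\alpha_2}}]\|\le C|s||t|.\]
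\end{prop}

\begin{proof}[Proof of Theorem \ref{family}]
Write $L_j=L_{\alpha_j}$ and put
\[\Pi_{s,t}=e^{-isL_1}e^{-itL_2}\,\pi_{\lambda_0+s\alpha_1+t\alpha_2}\,e^{itL_2}e^{isL_1}.\]
Proposition \ref{one} for $\alpha_2$ gives the estimate in $t$. To compare $\Pi_{s+\theta,t}$ with $\Pi_{s,t}$, move $e^{\pm i\theta L_1}$ past $e^{\pm itL_2}$. By Proposition \ref{two} this costs at most $C|\theta|$. Then apply Proposition \ref{one} for $\alpha_1$.
\end{proof}

\subsection{One root}
We first reduce Proposition \ref{one}, over either field, to a statement about one operator. Let $M_\alpha$ be the Levi subgroup attached to $\alpha$, and let $\sigma_\lambda$ be its principal series on $L^2(V_\alpha)$. Write $V=V'V_\alpha$, where $V'$ is the unipotent radical of the opposite parabolic subgroup. Then $L^2(V)=L^2(V';L^2(V_\alpha))$, and $L_\alpha$ acts on the values.

By induction in stages, $\pi_\lambda(g)$ is a unitary change of variable on $V'$ followed, at the point $x'\in V'$, by $\sigma_\lambda(m(g,x'))$. Neither the change of variable nor the element $m(g,x')\in M_\alpha$ depends on $\lambda$. So it suffices to prove the estimate for $\sigma_\lambda$.

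On $ZV_\alpha$ the representations $e^{itL_\alpha}\sigma_\lambda e^{-itL_\alpha}$ and $\sigma_{\lambda+t\alpha}$ are equal, by \eqref{cov}. We also have $M_\alpha=ZV_\alpha\cup ZV_\alpha wV_\alpha$, where $w$ represents the reflection in $\alpha$ and lies in the rank one group generated by the root subgroups. Hence it remains to show that
\begin{equation}\label{weyl}
\|e^{itL_\alpha}\sigma_\lambda(w)e^{-itL_\alpha}-\sigma_{\lambda+t\alpha}(w)\|\le C|t|.
\end{equation}
Here $\sigma_\lambda(w)$ depends only on the component of $\lambda$ along $\alpha$.

\begin{proof}[Proof of Proposition \ref{one} in the real case]
For $\zeta\in\CC$, let $S_\zeta$ be given by the formula for $\sigma_\lambda(w)$ with $i\lambda$ replaced by $\zeta\alpha$, and let $D=\Delta_\alpha^{1/2}$. We use Cowling's theorem on simple groups of real rank one \cite{cow,acd}. It says that, for $\zeta$ in a strip around the imaginary axis, the principal series with parameter $\zeta$ is uniformly bounded for the homogeneous Sobolev norm $\|D^{-\Ra\zeta}f\|_2$ on $V_\alpha$. Thus there is $r>0$ such that
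\[B_\zeta=D^{-\zeta}S_\zeta D^{\zeta}\]
is bounded and invertible on $L^2(V_\alpha)$ whenever $|\Ra\zeta|\le r$.

These bounds are locally uniform in $\zeta$. Indeed, $S_\zeta=m^\zeta S_0$ for a positive function $m$. For $x=\pm r$, the operators $D^{-x}m^{iy}D^x$, $y\in\RR$, therefore form a group of bounded operators. Their norm is measurable and submultiplicative in $y$, hence at most $Ce^{C|y|}$. So $\|B_\zeta\|\le Ce^{C|\Ia\zeta|}$ on the lines $\Ra\zeta=\pm r$. Stein's interpolation theorem shows that the analytic family $B_\zeta$ is locally bounded between them.

By Cauchy's estimate, $s\mapsto B_{is}$ is locally Lipschitz in norm. The left-hand side of \eqref{weyl} is $\|B_{is}-B_{i(s+t)}\|$, where $s\alpha$ is the component of $\lambda$ along $\alpha$.
\end{proof}

\subsection{Two roots}\label{sec:two}
We remain in the real case. Write $V_j=V_{\alpha_j}$ and $\Delta_j=\Delta_{\alpha_j}$. Let $W\subseteq V$ be the nilpotent group generated by $V_1$ and $V_2$, and identify these groups with their Lie algebras by the exponential map. Let $\mathsf R$ be the right regular representation of $W$ on $L^2(V)$. Put
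\[E_a=e^{-a\Delta_1},\qquad F_b=e^{-b\Delta_2},\qquad Q_{a,b}=[E_a,F_b],\qquad a,b\ge0.\]
The heat kernel $p_1$ of $V_1$ at time one is a Schwartz probability density \cite[Chapter 1]{fs}, and
\[E_a=\int_{V_1}\mathsf R(\delta_{\sqrt a}\,x)\,p_1(x)\,dx,\]
where $\delta_u$ multiplies $\mathfrak g_{-j\alpha_1}$ by $u^j$. The same holds for $F_b$.

We shall use the following standard sublevel estimate, over $\RR$ or a $p$-adic field. Let $J$ range over a compact family of non-zero polynomials of bounded degree, and let $p$ be a fixed Schwartz probability density. Then
\begin{equation}\label{sub}
\int_{\{|J|\le\tau\}}p\le C\tau^\kappa,\qquad\tau>0.
\end{equation}
In one variable this follows from Lagrange interpolation, and the general case follows by induction on the number of variables.

\begin{lemma}\label{orth}
For all $a,a',b,b'>0$,
\[\|Q_{a,b}Q_{a',b'}\|\le C\min\Big\{\frac a{a'},\frac{a'}a,\frac b{b'},\frac{b'}b\Big\}^\kappa.\]
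\end{lemma}
\begin{proof}
Since $\alpha_1$ and $\alpha_2$ are linearly independent, conjugation by $\pi_0(A)$ rescales the two time variables independently. So we may assume that $\{a,a'\}=\{m,1\}$ and $\{b,b'\}=\{n,1\}$ with $m,n\le1$. By symmetry it is enough to prove the bound $Cm^\kappa$, uniformly in $n$.

The product $Q_{a,b}Q_{a',b'}$ is a signed sum of four words. Each of them is a product of $E_m,E_1,F_n,F_1$ in some order. The sum vanishes if $E_m$ is replaced by $E_0=1$. Let $U$ be the difference between one of these words and the same word with $E_m$ omitted. We shall show that $\|U\|\le Cm^\kappa$.

For an operator $Y$, write $|Y|_1=\sum_X\|d\mathsf R(X)Y\|$, where $X$ runs over a basis of the Lie algebra of $W$. We have
\[\|(\mathsf R(\delta_{\sqrt m}\,x)-1)\mathsf R(y)Y\|\le C\sqrt m\,|x|\,\|\Ad(y^{-1})\|\,|Y|_1.\]
The heat kernels have moments of all orders, and $\Ad$ is polynomial. Integrating, we get
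\begin{equation}\label{lip}
\|UY\|\le C\sqrt m\,|Y|_1.
\end{equation}

Choose $q$ such that the multiplication map $(V_1\times V_2)^q\to W$ is a submersion at some point. The operator $(U^*U)^q$ is a signed sum of $4^q$ words, each of which contains $(E_1F_1)^q$ as a subsequence. Let $Y$ be one of them. Then
\[Y=\int_{\RR^d}\mathsf R(\Phi(x))\,p(x)\,dx,\]
where $p$ is a fixed Schwartz probability density and $\Phi\colon\RR^d\to W$ is a polynomial map. The coefficients of $\Phi$ are continuous in $(m,n)\in[0,1]^2$. Setting the variables outside the subsequence equal to zero, we see that $J=\det(\Phi'\Phi'^{\,t})$ is a non-zero polynomial for every $(m,n)$. So \eqref{sub} applies to $J$.

Take a smooth function $0\le\chi\le1$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For $0<\tau\le1$, put $p_\tau=\chi(J/\tau)p$ and $Y_\tau=\int\mathsf R(\Phi(x))p_\tau(x)\,dx$. Then
\[\|Y-Y_\tau\|\le C\tau^\kappa.\]
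Let $\hat X$ be the right-invariant vector field on $W$ determined by $X$. It has polynomial coefficients. On $\{J>0\}$ it lifts through $\Phi$ to the vector field
\[\tilde X=J^{-1}\,\Phi'^{\,t}\operatorname{adj}(\Phi'\Phi'^{\,t})\,(\hat X\circ\Phi).\]
Integration by parts, first on smooth vectors, gives
\[d\mathsf R(X)Y_\tau=-\int\mathsf R(\Phi(x))\operatorname{div}(p_\tau\tilde X)(x)\,dx.\]
Since $J\ge\tau$ on the support of $p_\tau$, we obtain $|Y_\tau|_1\le C\tau^{-2}$. Together with \eqref{lip}, this yields
\[\|U\|^{2q+1}=\|U(U^*U)^q\|\le C(\sqrt m\,\tau^{-2}+\tau^\kappa).\]
The choice $\tau=m^{1/8}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two} in the real case]
The operators $Q_{a,b}$ are skew-adjoint. By Lemma \ref{orth} and the integral form of the Cotlar--Stein lemma \cite[Chapter VII]{stein},
\begin{equation}\label{cotlar}
\Big\|\iint u(a,b)\,Q_{a,b}\,\frac{da}a\frac{db}b\Big\|\le C\|u\|_\infty
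\end{equation}
for every bounded $u$ with compact support in $(0,\infty)^2$.

For $0<\eta<1$ and $x>0$, integration by parts gives
\begin{multline*}
\eta^{-is}-is\int_\eta^{1/\eta}a^{-is}e^{-ax}\frac{da}a\\
=\eta^{-is}(1-e^{-\eta x})+\eta^{is}e^{-x/\eta}+\int_\eta^{1/\eta}a^{-is}xe^{-ax}\,da.
\end{multline*}
This function of $x$ has modulus at most $1$ and tends to $\Gamma(1-is)x^{is}$ as $\eta\to0$. Apply it to $\Delta_1$, apply the same function with parameter $t$ to $\Delta_2$, and take the commutator. The scalar terms drop out. We find that $\Gamma(1-is)\Gamma(1-it)[\Delta_1^{is},\Delta_2^{it}]$ is the strong limit of
\[-st\int_\eta^{1/\eta}\!\!\int_\eta^{1/\eta}a^{-is}b^{-it}Q_{a,b}\,\frac{da}a\frac{db}b.\]
The Gamma function has no zeros, so \eqref{cotlar} proves the claim.
\end{proof}

\section{The principal series of $p$-adic groups}\label{sec:padic}

We now define $L_\alpha$ over a $p$-adic field $k$ and prove Propositions \ref{one} and \ref{two} for it.

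The group $M_\alpha$ acts on its Bruhat--Tits tree, in which every vertex has valency at least three \cite{tits}. The group $V_\alpha$ fixes one end, which we call $\infty$, and acts simply transitively on the other ends. We identify those ends with $V_\alpha$, and write $0$ for the end that corresponds to the identity. Let $(v_n)_{n\in\ZZ}$ be the axis from $\infty$ to $0$. Let $\hgt$ be the $V_\alpha$-invariant height function on vertices with $\hgt(v_n)=n$. There is $c>0$ such that each $z\in Z$ raises heights by $\alpha(H(z))/c$.

Let $V_{\alpha,n}$ be the stabilizer of $v_n$ in $V_\alpha$, and let $E_n$ be the average of the right translations by this compact open subgroup. On $L^2(V_\alpha)$, it is the projection onto the functions that are constant on the shadow, seen from $\infty$, of each vertex of height $n$. The projections $E_n$ increase from $0$ to $1$, and we define
\[L_\alpha=c\sum_{n\in\ZZ}n(E_n-E_{n-1}).\]
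This operator commutes with left translations and satisfies \eqref{cov}.

\begin{proof}[Proof of Proposition \ref{one} in the $p$-adic case]
We must prove \eqref{weyl}. The element $w$ reflects the axis. For an end $x\ne0,\infty$, let $v_{\mathbf n(x)}$ be the vertex at which the ray towards $x$ leaves the axis.

Write $w^{-1}x=x'zn$ according to the decomposition $VZN$. For $j$ large, $n$ fixes $v_j$. So the vertex $u=xv_j$ satisfies $w^{-1}u=x'zv_j$, and
\[-\alpha(H(w^{-1}x))=c\big(\hgt(u)-\hgt(w^{-1}u)\big)=c\big(\mathbf n(x)-\mathbf n(w^{-1}x)\big).\]
The last equality holds because the height of $u$ is $\mathbf n(x)$ plus its distance to the axis. Regarding $\mathbf n$ as a multiplication operator, we conclude that
\[e^{itc\mathbf n}\sigma_\lambda(w)e^{-itc\mathbf n}=\sigma_{\lambda+t\alpha}(w).\]

Let $E_0'$ be the projection onto the functions of $\mathbf n$. For $d\ge1$, let $E_d'$ be the projection onto the functions that are constant on the shadow of each vertex at distance $d$ from the axis. Put $\mathbf d=\sum_{d\ge1}d(E_d'-E_{d-1}')$. These projections commute with $\mathbf n$. They also commute with $\sigma_\lambda(w)$, whose multiplier is a function of $\mathbf n$. Hence \eqref{weyl} holds with zero error when $L_\alpha$ is replaced by $L'=c(\mathbf n+\mathbf d)$.

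It now suffices to show that $L_\alpha-L'$ is bounded, since then $\|e^{itL_\alpha}-e^{itL'}\|\le|t|\|L_\alpha-L'\|$. A function in the range of $E_d'-E_{d-1}'$ that is supported on $\{\mathbf n=j\}$ lies in the range of $E_{j+d}-E_{j+d-1}$. So $L_\alpha=L'$ on the range of $1-E_0'$.

On the range of $E_0'$ we have $E_j=1_{\{\mathbf n<j\}}+e_j$, where $e_j$ is the projection onto the normalized characteristic function $\chi_j$ of $V_{\alpha,j}$. Summation by parts on the eigenvectors of $L_\alpha$ gives, on this range,
\[c^{-1}L_\alpha-\mathbf n=\sum_j(1_{\{\mathbf n\le j\}}-E_j)=1-\sum_je_j.\]
This is bounded, because $\langle\chi_i,\chi_j\rangle\le2^{-|i-j|/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two} in the $p$-adic case]
Let $E_i$ and $F_j$ be the projections attached to $\alpha_1$ and $\alpha_2$, and put $Q_{i,j}=[E_i,F_j]$. Summation by parts shows that $e^{isL_{\alpha_1}}$ is the strong limit, as $N\to\infty$, of the uniformly bounded operators
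\[e^{icsN}+(1-e^{ics})\sum_{|n|<N}e^{icsn}E_n.\]
The same holds for $\alpha_2$. By the Cotlar--Stein lemma it is therefore enough to prove that
\[\|Q_{i,j}Q_{i',j'}\|\le Ce^{-\kappa\max\{|i-i'|,|j-j'|\}}.\]

We follow the proof of Lemma \ref{orth}, with $W$ the group of $k$-points of the unipotent algebraic group generated by $V_1$ and $V_2$. There is a cocharacter of $A$ that centralizes $V_2$ and acts on the root spaces of $V_1$ by positive powers of its argument $u$. There is also one with the roles exchanged. After conjugating by $A$, we may assume that $\min\{i,i'\}$ and $\min\{j,j'\}$ lie in a fixed finite set.

Each of the two remaining projections is then an average over the image of one of finitely many compact open subgroups under such a dilation. The dilation parameters $u,u'$ lie in the ring of integers of $k$, and $|u|\le Ce^{-\kappa|i-i'|}$. They take the place of $\sqrt m$ and $\sqrt n$. As before, we must show that $\|U\|\le C|u|^\kappa$, where $U$ is the difference between a word and the same word without the projection dilated by $u$. In place of \eqref{lip}, we have $UY=0$ whenever the range of $Y$ is fixed by the ball of radius $C|u|$ in $W$.

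In characteristic zero, the multiplication map $(V_1\times V_2)^q\to W$ is generically a submersion for some $q$. Each word $Y$ in $(U^*U)^q$ is the average of $\mathsf R(\Phi(x))$ over a compact open subset of $k^d$. Here $\Phi$ is polynomial in $x,u,u'$, and for each $(u,u')$ some maximal minor of $\Phi'$ is a non-zero polynomial.

By \eqref{sub}, the set where all maximal minors have absolute value less than $\tau$ has measure at most $C\tau^\kappa$. Its complement is a disjoint union of balls of radius comparable to $\tau/C$. By Hensel's lemma, the image of Haar measure on each such ball has a density that is constant on balls of radius $\tau^2/C$. Taking $\tau$ to be a large constant times $|u|^{1/2}$, we see that $U$ annihilates the contribution of this complement to $Y$. Hence $\|U\|^{2q+1}\le C|u|^\kappa$, as required.
\end{proof}

\section{Stability of $\eps$-representations}

We can now prove the remaining theorems of the introduction. In both of them, amenability implies stability by Theorem \ref{kazh}.

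\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G^\circ$ is not amenable. By the structure theory of connected locally compact groups, the quotient $S$ of $G^\circ$ by its amenable radical is a non-trivial connected semisimple Lie group with trivial centre and no compact factors; see \cite[Section 3.3]{bm}.

Conjugation defines a continuous homomorphism $G\to\Aut(S)$. Its restriction to $G^\circ$ is an open map onto $S$, and $S$ is an open subgroup of finite index in $\Aut(S)$. So the image $G_1$ is a quotient of $G$ with $S\subseteq G_1\subseteq\Aut(S)$. By Lemma \ref{quot}, part (1) follows once we show that $G_1$ is not strongly Ulam stable.

The group $G_1$ acts by isometries on the symmetric space $X=S/K$. If $S$ has real rank one, then $X$ is $\mathrm{CAT}(-1)$ after rescaling, and Theorem \ref{cat} applies.

Suppose that the real rank is at least two. Let $K_1$ be the stabilizer in $G_1$ of the base point of $X$. Then $G_1=K_1S$, and $(G_1,K_1)$ is a Gelfand pair, since $G_1$-invariant kernels on $X$ are $S$-invariant. The normalizer of $\fa$ in $K_1$ induces a finite group $\Gamma$ of transformations of $\fa^*$, which contains the Weyl group. Choose $\lambda_0$ with trivial stabilizer in $\Gamma$.

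Let $\Pi_{s,t}$ be the representations of $S$ given by Theorem \ref{family}. The induced representations $\Ind_S^{G_1}\Pi_{s,t}$ act on a fixed Hilbert space and are again continuous in $(s,t)$ for $\dist$. Each of them has a one-dimensional space of $K_1$-fixed vectors. On $S$, its spherical function is the average of the functions $\omega_{\gamma\lambda}$, $\gamma\in\Gamma$, where $\lambda=\lambda_0+s\alpha_1+t\alpha_2$.

Distinct spherical functions are linearly independent, so this average determines the orbit $\Gamma\lambda$. It therefore determines $(s,t)$ on a small disc around $(0,0)$. Proposition \ref{index} now shows that $G_1$ is not strongly Ulam stable. This proves (1).

For (2), let $G$ be strongly Ulam stable. Then $G^\circ$ is amenable by (1). The group $G/G^\circ$ is either compact, or countable and discrete. In the second case it is amenable by Lemma \ref{quot} and Theorem \ref{discrete}. So $G$ is an extension of amenable groups.
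\end{proof}

\begin{proof}[Proof of Theorem \ref{padic}]
In characteristic zero $\mathbf G$ has a Levi decomposition, so $\mathbf G(k)$ is a semidirect product of a nilpotent normal subgroup and $G=\mathbf M(k)$, with $\mathbf M$ connected and reductive. If $\mathbf G(k)$ is not amenable, then $G$ is not compact modulo its centre. So $\mathbf M$ has semisimple $k$-rank at least one.

If this rank is one, Theorem \ref{cat} applies to the action of $G$ on its Bruhat--Tits tree. If it is at least two, choose $\lambda_0$ such that $\lambda\mapsto\omega_\lambda$ is injective near $\lambda_0$, and combine Theorem \ref{family} with Proposition \ref{index}. In both cases $G$ is not strongly Ulam stable. By Lemma \ref{quot}, neither is $\mathbf G(k)$.
\end{proof}

\begin{rem}
By Theorem \ref{main}(1) and Lemma \ref{quot}, if $G$ is a non-amenable strongly Ulam stable group, then so is $G/G^\circ$. Question \ref{q} is thus reduced to totally disconnected groups.
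\end{rem}

\end{document}
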